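\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{exa}[theo]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}

\title{Fundamental gap estimates under approximate convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For a convex potential on a convex domain of diameter $D$, the two lowest Dirichlet eigenvalues differ by at least $3\pi^2/D^2$. We determine how fast this gap can close when convexity holds only approximately. If the potential is convex up to an additive error $M$, the gap is at least $\frac25D^{-2}(1+D\sqrt M)e^{-D\sqrt M}$ in every dimension, and the constant $1$ in the exponent is optimal. For the discrete Laplacian on the lattice points of a convex set of large inradius $\rho$, the gap is at least $cD^{-2}\exp(-CD\rho^{-3/2})$, and this is optimal up to the values of $c$ and $C$. Thus, for $d\ge2$, a bound of order $D^{-2}$ holds uniformly on $\Z^d$ exactly in the range $D=O(\rho^{3/2})$. We obtain similar estimates for convex potentials on the lattice and for convex domains whose boundary has been roughened in an arbitrary way.
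\end{abstract}

\section{Introduction}

A particle jumps at unit rate to each neighboring site of $\Z$ and is killed when it leaves $\{1,\dots,n\}$. Its transition probabilities are combinations of the exponentials $e^{-\lambda_jt}$, where
$$\lambda_j=2-2\cos\frac{j\pi}{n+1},\qquad 1\le j\le n.$$
The first eigenvalue is the rate at which the particle dies. The difference $\gamma=\lambda_2-\lambda_1\sim3\pi^2/n^2$, called the \emph{fundamental gap}, is the rate at which a surviving particle forgets where it started. What happens to this computation if the interval is replaced by the lattice points of a convex set?

In the continuum there is a complete answer. Consider $-\Delta+V$ with Dirichlet boundary condition on a convex domain of diameter $D$, with $V$ convex. Brascamp and Lieb \cite{BL} showed that the ground state is log-concave. Singer, Wong, Yau and Yau \cite{SWYY} deduced a lower bound of order $D^{-2}$ for $\gamma$, and Andrews and Clutterbuck \cite{AC} proved the sharp inequality $\gamma\ge3\pi^2/D^2$. Neither the dimension nor the thickness of the domain plays any role.

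\begin{figure}[h]
\begin{center}
\begin{tikzpicture}[scale=.42]
\draw[thick] (-12,-0.2)--(12,0.4)--(12,4.2)--(-12,3.6)--cycle;
\foreach \x in {-11,...,11}{\foreach \y in {1,2,3}{\fill (\x,\y) circle (.1);}}
\foreach \x in {-11,...,-5}{\fill[blue] (\x,0) circle (.13);}
\foreach \x in {5,...,11}{\fill[blue] (\x,4) circle (.13);}
\end{tikzpicture}
\caption{The lattice points of a slightly tilted parallelogram. The columns near the two ends have one more point than the columns in the middle.}\label{fig}
\end{center}
\end{figure}

Figure \ref{fig} shows why the lattice is different. The extra row at each end lowers the energy there. The middle part then acts as a barrier, and the particle has to tunnel through it. One would like to know whether anything worse can happen.

For potentials on an interval, the worst case was identified by Kirsch and Simon \cite{KS85}. They bounded $\gamma$ from below by $\pi k^2e^{-kD}$, where $k^2$ is the largest value of $|E-V(x)|$ for $\lambda_1\le E\le\lambda_2$. When $V$ has a large oscillation $M$, the exponent is essentially $D\sqrt M$, and a double well shows that this cannot be improved. In higher dimension, exponential lower bounds were proved by Kirsch and Simon \cite{KS87} and Vogt \cite{Vogt} on the whole space, and by Borisov and Veseli\'c \cite{BV} on domains. These involve the dimension and, when there is a boundary, geometric data other than the diameter. The estimates for non-convex potentials of Yau \cite{Yau} and of Andrews and Clutterbuck \cite{AC} require information on the derivatives of $V$, such as a modulus of convexity. A bounded perturbation of a convex function need not provide any.

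We treat these questions together, in the following two settings.
\begin{itemize}
\item In the \emph{continuous setting}, $\Omega\subset\R^d$ is a bounded open set and $V:\Omega\to\R$ is Borel, locally bounded and bounded below. Let $H^1_c(\Omega)$ be the space of real $H^1$ functions with compact support in $\Omega$. The operator $H=-\Delta+V$ is defined by the closure of the form
$$q(v)=\int|\nabla v|^2+Vv^2,\qquad v\in H^1_c(\Omega).$$
\item In the \emph{discrete setting}, $U\subset\Z^d$ is a finite set with at least two points and $V:U\to\R$. Functions on $U$ are extended by zero. The operator $H$ on $\ell^2(U)$ is defined by
$$q(f)=\mathcal E(f)+\sum_UVf^2,\qquad\mathcal E(f)=\sum_{x\in\Z^d}\sum_{j=1}^d(f(x+e_j)-f(x))^2.$$
\end{itemize}
In both cases $\lambda_1\le\lambda_2$ are the two lowest eigenvalues of $H$, counted with multiplicity, and $\gamma=\lambda_2-\lambda_1$. We do not assume that $\Omega$ or $U$ is connected.

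\begin{defin}
Let $M\ge0$. A function $V$ on a convex set is \emph{convex up to $M$} if
$$V((1-s)x+sy)\le(1-s)V(x)+sV(y)+M$$
for all $x,y$ in the set and all $s\in[0,1]$.
\end{defin}

The sum of a convex function and a function with values in $[0,M]$ is convex up to $M$. Our first result, Theorem \ref{th-pot}, says that for such a potential on a convex domain of diameter $D$,
\begin{equation}\label{intro1}
\gamma\ge\frac{2}{5D^2}\,\bigl(1+D\sqrt M\bigr)\,e^{-D\sqrt M}.
\end{equation}
So the one-dimensional tunnelling rate is the worst one in all dimensions. Observe that the quantity $k^2$ of Kirsch and Simon is at least $\lambda_1-\inf V$. It blows up on thin domains, while \eqref{intro1} is unaffected.

Our second result, Theorem \ref{th-lat}, answers the opening question. For the lattice points of a convex set with diameter $D$ and inradius $\rho\ge\rho_0(d)$, it gives
\begin{equation}\label{intro2}
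\gamma\ge\frac{c}{D^2}\exp\left(-\frac{CD}{\rho^{3/2}}\right)\qquad\text{and}\qquad\gamma\ge\frac{3\pi^2}{D^2}-\frac{C}{\rho^3},
\end{equation}
with $c,C>0$ depending only on $d$. The parallelogram attains the first bound, up to the values of the constants. The theorem also allows a convex potential.

The discrete problem has been studied mainly in connection with adiabatic quantum optimization. Jarret and Jordan \cite{JJ1} solved it for convex potentials on a path and for symmetric convex potentials on the hypercube. They also gave bounds on more general graphs that require information on the ground state \cite{JJ3}, and an example on a tree where the gap is exponentially small although the potential has a single basin \cite{JJ2}. Braida, Bermot and Apers \cite{BBA} recently extended the one-dimensional theory, and they explain why the argument of Brascamp and Lieb does not transfer to discrete spaces. In $\Z^d$, the work of Diaconis, Houston-Edwards and Saloff-Coste \cite{DHS} on finite inner uniform domains gives a gap of order $D^{-2}$, with constants that depend on the uniformity parameters. These parameters degenerate as $D/\rho\to\infty$. To our knowledge, \eqref{intro1} for $d\ge2$, the first bound in \eqref{intro2}, and the threshold $D\asymp\rho^{3/2}$ are new.

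The article is organized as follows. Section \ref{sec-basic} collects two standard facts. Section \ref{sec-pert} shows where perturbation theory stops and computes the double well. In Section \ref{sec-doob}, a small gap is converted into a Hardy inequality whose weight is $|\nabla g|^2$, for a function $g$ with large oscillation. Convexity enters in Section \ref{sec-convex}, where a coupling limits the oscillation of any such $g$ and \eqref{intro1} follows. Section \ref{sec-rough} treats rough domains and lattice domains, with examples showing that the estimates are sharp.

\section{Two preliminary facts}\label{sec-basic}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and norm of $L^2$ or $\ell^2$, and call a function of norm one a \emph{unit} function. The first fact is the identity behind the Doob transform. In its continuous version, $H\Phi$ means $-\Delta\Phi+V\Phi$.

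\begin{lem}\label{lem-gs}
Let $\Phi>0$ be a $C^1$ function in $W^{2,2}_{\rm loc}(\Omega)$. For every Lipschitz function $v$ with compact support in $\Omega$,
$$q(v)=\int\frac{H\Phi}{\Phi}\,v^2+\int\Phi^2\left|\nabla\frac v\Phi\right|^2.$$
In the discrete setting, for every $\Phi>0$ and every $v$ on $U$,
$$q(v)=\sum_U\frac{H\Phi}{\Phi}\,v^2+\sum_{\{x,y\}\subset U,\ x\sim y}\Phi(x)\Phi(y)\left(\frac{v(x)}{\Phi(x)}-\frac{v(y)}{\Phi(y)}\right)^2.$$
\end{lem}

\begin{proof}
Integrate $\nabla\Phi\cdot\nabla(v^2/\Phi)=|\nabla v|^2-\Phi^2|\nabla(v/\Phi)|^2$ by parts. For the second identity, expand the square and use $H\Phi(x)=(2d+V(x))\Phi(x)-\sum_{y\sim x}\Phi(y)$.
\end{proof}

Let $\phi$ be a ground state and let $F$ be a Lipschitz function with $F\phi\neq0$ and $\langle F\phi,\phi\rangle=0$. Testing the eigenvalue equation against $F^2\phi$ gives, by the same computation,
\begin{equation}\label{test}
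\gamma\le\frac{\int\phi^2|\nabla F|^2}{\|F\phi\|^2},\qquad\text{respectively}\qquad
\gamma\le\frac{\sum_{\{x,y\}:x\sim y}\phi(x)\phi(y)(F(x)-F(y))^2}{\|F\phi\|^2}.
\end{equation}

\begin{lem}\label{lem-two}
In either setting, let $\gamma'>\gamma$. There are non-negative unit functions $f_0,f_1$ such that $f_0f_1=0$ and $q(f_i)<\lambda_1+\gamma'$. In the continuous setting, they can be taken Lipschitz with compact support in $\Omega$.
\end{lem}

\begin{proof}
Choose orthonormal eigenfunctions $\phi_1\ge0$ and $\phi_2$ for $\lambda_1$ and $\lambda_2$. If $\phi_2$ changes sign, put $\psi=\phi_2$. Testing its equation against the positive and negative parts $\psi_\pm$ gives $q(\psi_\pm)\le\lambda_2\|\psi_\pm\|^2$, because $q(\psi_+,\psi_-)\le0$. Otherwise we may assume $\phi_2\ge0$. Then $\phi_1\phi_2=0$, and $\psi=\phi_2-\phi_1$ satisfies the same inequalities.

In the discrete setting, normalize $\psi_\pm$. In the continuous setting, first approximate $\psi$ in the form norm by a function in $C_c^\infty(\Omega)$. This suffices because the maps $v\mapsto v_\pm$ are continuous in that norm.
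\end{proof}

\section{Perturbation theory}\label{sec-pert}

The natural first attempt is to perturb the following theorem.

\begin{theo}[Andrews and Clutterbuck \cite{AC}]\label{th-AC}
If $\Omega$ is convex with diameter at most $D$ and $V$ is convex, then $\gamma\ge3\pi^2/D^2$.
\end{theo}

No regularity is needed in this statement. Indeed, the eigenvalues are given by the min-max principle over $H^1_c(\Omega)$, so one can exhaust $\Omega$ by smooth strictly convex domains and mollify $V$.

If we add to $V$ a function with values in $[0,M]$, each eigenvalue increases by at most $M$, and we get $\gamma\ge3\pi^2/D^2-M$. This says nothing once $D\sqrt M\ge\pi\sqrt3$. The next example shows what to expect beyond that point.

\begin{exa}[The double well]\label{exa-well}
Let $\sigma$ be large and $\ell=\frac12-\sigma^{-2/3}$. On $\Omega=(-\frac12,\frac12)$, take $V=\sigma^2\mathbf 1_{[-\ell,\ell]}$, so that $D\sqrt M=\sigma$. A test function supported in one well gives $\lambda_1\le\pi^2\sigma^{4/3}$. Hence $k=(\sigma^2-\lambda_1)^{1/2}$ satisfies
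$$\sigma-\pi^2\sigma^{1/3}\le k\le\sigma,\qquad 2k\ell\ge\sigma-12\sigma^{1/3}.$$
The ground state is even, and we scale it to be $\cosh kt$ on $[-\ell,\ell]$. Apply \eqref{test} to the function $F$ that equals $\tanh kt$ on $[-\ell,\ell]$ and is constant on each well. For large $\sigma$,
$$\gamma\le\frac{2k}{\int_{-\ell}^\ell\sinh^2kt\,dt}\le10k^2e^{-2k\ell}\le10\sigma^2e^{-\sigma+12\sigma^{1/3}}.$$
\end{exa}

Such a gap is far smaller than the error in any first order comparison of eigenvalues. We will use Theorem \ref{th-AC} only for the bounds in which the constant $3\pi^2$ appears.

\section{A Hardy inequality from the Doob transform}\label{sec-doob}

This section uses no convexity. We apply Lemma \ref{lem-gs} to the geometric mean of two positive supersolutions. This way of producing Hardy weights is the supersolution construction of Devyver, Fraas and Pinchover \cite{DFP}; see Keller, Pinchover and Pogorzelski \cite{KPP} for graphs. The point here is that a small gap provides two supersolutions whose ratio varies enormously.

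\begin{prop}\label{prop-hardy}
In either setting, let $m>0$, $\gamma'>\gamma$ and $\theta=\gamma'/m$. Let $f_0,f_1$ be given by Lemma \ref{lem-two}. There are functions $g$ and $\omega\ge0$ such that
\begin{equation}\label{sep}
\langle f_0^2,e^{-g}\rangle\le\sqrt{\theta(1+\theta)},\qquad\langle f_1^2,e^{g}\rangle\le\sqrt{\theta(1+\theta)},
\end{equation}
and, for all $v$ in $H^1_c(\Omega)$, respectively $\ell^2(U)$,
\begin{equation}\label{hardy}
\langle\omega,v^2\rangle\le q(v)-(\lambda_1-m)\|v\|^2.
\end{equation}
In the continuous setting, $g\in C^1(\Omega)$ and $\omega=|\nabla g|^2$. In the discrete setting, $\omega(x)=\sum_{y\in U,\,y\sim x}\omega(x,y)$, where
\begin{equation}\label{edge}
\omega(x,y)\ge0,\qquad\omega(x,y)+\omega(y,x)\ge(g(x)-g(y))^2.
\end{equation}
\end{prop}

\begin{proof}
Put $A=H-\lambda_1\ge0$ and $R=m(A+m)^{-1}$. The operator $R$ preserves non-negativity, and $0\le I-R\le A/m$ in the sense of forms. Since $\langle f_0,f_1\rangle=0$, the Cauchy--Schwarz inequality for $I-R$ gives
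$$\langle f_0,Rf_1\rangle=-\langle f_0,(I-R)f_1\rangle<\theta.$$
Set $\Phi_i=R(f_i+\eta)$, where the constant $\eta>0$ is so small that
\begin{equation}\label{cross}
\langle f_0,\Phi_1\rangle\le\theta,\qquad\langle f_1,\Phi_0\rangle\le\theta.
\end{equation}
Then $\Phi_i\ge0$ and
\begin{equation}\label{super}
H\Phi_i=(\lambda_1-m)\Phi_i+m(f_i+\eta).
\end{equation}
In the discrete setting, \eqref{super} shows that $\Phi_i$ has no zero in $U$. In the continuous setting, interior regularity gives $\Phi_i\in W^{2,p}_{\rm loc}(\Omega)$ for all $p<\infty$. So $\Phi_i$ is $C^1$, and it is positive by the strong maximum principle.

Apply Lemma \ref{lem-gs} with $\Phi=\Phi_i$ and $v=f_i$. It gives $\lambda_1+\gamma'\ge\lambda_1-m+m\langle f_i^3,\Phi_i^{-1}\rangle$, that is,
\begin{equation}\label{self}
\langle f_i^3,\Phi_i^{-1}\rangle\le1+\theta.
\end{equation}
Define
$$\Phi=\sqrt{\Phi_0\Phi_1},\qquad g=\tfrac12\log(\Phi_0/\Phi_1).$$
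By Cauchy--Schwarz, \eqref{cross} and \eqref{self},
$$\langle f_0^2,e^{-g}\rangle^2\le\langle f_0,\Phi_1\rangle\,\langle f_0^3,\Phi_0^{-1}\rangle\le\theta(1+\theta).$$
The other half of \eqref{sep} is symmetric.

Since $\Phi_0=\Phi e^g$ and $\Phi_1=\Phi e^{-g}$, a direct computation gives
$$\frac{H\Phi}{\Phi}=\frac12\left(\frac{H\Phi_0}{\Phi_0}+\frac{H\Phi_1}{\Phi_1}\right)+\omega\ \ge\ \lambda_1-m+\omega.$$
Here $\omega=|\nabla g|^2$ in the continuous setting, while in the discrete setting
$$\omega(x,y)=\frac{\Phi(y)}{\Phi(x)}\bigl(\cosh(g(y)-g(x))-1\bigr).$$
Property \eqref{edge} follows from $r+r^{-1}\ge2$ and $\cosh t-1\ge t^2/2$. Finally, Lemma \ref{lem-gs} gives \eqref{hardy}. In the continuous setting we get it first for Lipschitz $v$, and then for $v\in H^1_c(\Omega)$ by mollification, since $V$ and $\omega$ are locally bounded.
\end{proof}

\section{Convex domains and almost convex potentials}\label{sec-convex}

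By \eqref{hardy}, $\nabla g$ is small on average in every state of low energy. To compare the means of $g$ in two such states, we join them by a short path of states of low energy.

The next lemma provides the path. It is a version of the convexity inequality of Brascamp and Lieb \cite{BL} for $\lambda_1$ in which a single coupling serves for all values of $s$. The idea of averaging two diffusions driven by the same Brownian motion comes from Borell \cite{Borell}; see also Lehec \cite{Lehec}. The functional in \eqref{DV} is that of Donsker and Varadhan \cite{DV}.

\begin{lem}\label{lem-coupling}
Let $u_0,u_1\in H^1_c(\R^d)$ be unit functions. There is a pair of random vectors $(X,Y)$, with respective densities $u_0^2$ and $u_1^2$, that has the following property. For every $s\in(0,1)$, the vector $Z_s=(1-s)X+sY$ has a density $u_s^2$ with $u_s\in H^1_c(\R^d)$, and
$$\int|\nabla u_s|^2\le J_s:=(1-s)\int|\nabla u_0|^2+s\int|\nabla u_1|^2.$$
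\end{lem}

\begin{proof}
Let $p_n$ be the centered Gaussian density with covariance $n^{-1}I$. If $\mu$ is a compactly supported probability measure, then $\log(\mu*p_n)$ has a bounded Hessian. Indeed, this Hessian is $-nI$ plus $n^2$ times the covariance matrix of a probability measure carried by the support of $\mu$.

\emph{Step 1: the coupling.} Put $r_i=u_i^2*p_n$ and $b_i=\nabla\log r_i$. The fields $b_i$ are globally Lipschitz. By Cauchy--Schwarz, $|\nabla r_i|^2\le4r_i\,(|\nabla u_i|^2*p_n)$, so
\begin{equation}\label{fisher}
\frac14\int|b_i|^2r_i\le\int|\nabla u_i|^2.
\end{equation}
With a single Brownian motion $B$, solve
$$dX_t=b_0(X_t)\,dt+\sqrt2\,dB_t,\qquad dY_t=b_1(Y_t)\,dt+\sqrt2\,dB_t,$$
where $X_0,Y_0,B$ are independent and $X_0,Y_0$ have densities $r_0,r_1$. Each of these Langevin diffusions is stationary.

Fix $s$. The process $Z^t=(1-s)X_t+sY_t$ satisfies $dZ^t=\beta_t\,dt+\sqrt2\,dB_t$, with $\beta_t=(1-s)b_0(X_t)+sb_1(Y_t)$. By \eqref{fisher} and convexity, $\frac14\E|\beta_t|^2\le J_s$. For $F\in C_c^\infty(\R^d)$, It\^o's formula gives
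\begin{align*}
\frac1n\int_0^n\E\bigl(-\Delta F-|\nabla F|^2\bigr)(Z^t)\,dt
&\le\frac{2\|F\|_\infty}{n}+\frac1n\int_0^n\E\bigl(\beta_t\cdot\nabla F(Z^t)-|\nabla F(Z^t)|^2\bigr)dt\\
&\le\frac{2\|F\|_\infty}{n}+J_s.
\end{align*}
Let $\pi_n$ be the average over $t\in[0,n]$ of the law of $(X_t,Y_t)$. It does not depend on $s$. Its marginals $u_i^2*p_n$ converge weakly to $u_i^2\,dx$. Hence a subsequence of $(\pi_n)$ converges weakly to the law of a pair $(X,Y)$ with the required marginals. Passing to the limit, we find that for every $s$ the law $\mu_s$ of $Z_s$ satisfies
\begin{equation}\label{DV}
\int\bigl(-\Delta F-|\nabla F|^2\bigr)\,d\mu_s\le J_s\qquad\text{for all }F\in C_c^\infty(\R^d).
\end{equation}

\emph{Step 2: the density.} The measure $\mu_s$ has compact support. Property \eqref{DV} is preserved by translations and averages, so it also holds for the density $r=\mu_s*p_n$. Take $F(x)=\frac12\chi(x/j)\log r(x)$, where $\chi\in C_c^\infty$ equals $1$ near the origin, and let $j\to\infty$. Dominated convergence applies because $\log r$ has a bounded Hessian and $r$ has Gaussian tails. After an integration by parts we obtain
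$$J_s\ge\int\left(-\frac12\Delta\log r-\frac14|\nabla\log r|^2\right)r=\int|\nabla\sqrt r|^2.$$
Thus the functions $\sqrt{\mu_s*p_n}$ are bounded in $H^1$. A subsequence converges weakly in $H^1$ and strongly in $L^2_{\rm loc}$ to a function $u_s$. It satisfies $\mu_s=u_s^2\,dx$ and $\int|\nabla u_s|^2\le J_s$.
\end{proof}

\begin{lem}\label{lem-osc}
Let $\Omega$ be convex with diameter at most $D$, and let $V$ be convex up to $M$. Suppose that $g$ is locally Lipschitz on $\Omega$ and that, for some $\lambda\in\R$,
$$\int|\nabla g|^2v^2\le q(v)-\lambda\|v\|^2\qquad\text{for all }v\in H^1_c(\Omega).$$
If $u_0,u_1\in H^1_c(\Omega)$ are unit functions with $q(u_i)\le\lambda+E$, then
$$\left|\int gu_0^2-\int gu_1^2\right|\le D\sqrt{E+M}.$$
\end{lem}

\begin{proof}
Take $X,Y,Z_s,u_s$ from Lemma \ref{lem-coupling}. Each $u_s$ is supported in the convex hull of the supports of $u_0$ and $u_1$, which is a compact subset of $\Omega$. Moreover,
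$$\int Vu_s^2=\E V(Z_s)\le(1-s)\E V(X)+s\E V(Y)+M.$$
Hence $q(u_s)\le\lambda+E+M$, and the hypothesis gives $\E|\nabla g(Z_s)|^2\le E+M$.

Since each $Z_s$ has a density, the theorems of Rademacher and Fubini show that, almost surely, $g$ is differentiable at $Z_s$ for almost every $s$. Therefore
$$\E|g(Y)-g(X)|\le\int_0^1\E\bigl[|Y-X|\,|\nabla g(Z_s)|\bigr]\,ds\le D\sqrt{E+M}.\qedhere$$
\end{proof}

\begin{theo}[Almost convex potentials]\label{th-pot}
Let $d\ge1$ and let $\Omega\subset\R^d$ be a convex open set of diameter $D$. Let $V$ be Borel, locally bounded, bounded below and convex up to $M$. Then
$$\gamma\ge\frac{2}{5D^2}\,\bigl(1+D\sqrt M\bigr)\,e^{-D\sqrt M}.$$
\end{theo}

\begin{proof}
Put $\sigma=D\sqrt M$ and $m=7(1+\sigma)/(2D^2)$. If $\gamma\ge m/7$, there is nothing to prove. Otherwise choose $\gamma'\in(\gamma,m/7)$ and apply Proposition \ref{prop-hardy}, so that $\theta<1/7$. By \eqref{sep} and Jensen's inequality,
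$$\int gf_0^2-\int gf_1^2\ge-\log\bigl(\theta(1+\theta)\bigr)\ge-\log\frac{8\theta}7.$$
By Lemma \ref{lem-osc} with $\lambda=\lambda_1-m$ and $E=m+\gamma'\le 8m/7$, the left side is at most
$$D\sqrt{M+8m/7}=\sqrt{\sigma^2+4\sigma+4}=\sigma+2.$$
Consequently,
$$\gamma'=m\theta\ge\frac{49}{16e^2}\,\frac{(1+\sigma)e^{-\sigma}}{D^2}.$$
Let $\gamma'$ decrease to $\gamma$, and note that $49/(16e^2)>2/5$.
\end{proof}

\begin{exa}[Example \ref{exa-well}, continued]
Let $\Gamma_d(\sigma)$ be the infimum of $D^2\gamma$ over all pairs $(\Omega,V)$ in dimension $d$ that satisfy the hypotheses of Theorem \ref{th-pot} with $D\sqrt M\le\sigma$. Take the double well with parameter $\sigma-1$ and multiply the interval by a very small $(d-1)$-dimensional cube. This does not increase the gap, and the diameter is as close to $1$ as we wish. Since $(1+\sigma)e^{-\sigma}$ is decreasing, we conclude that there is an absolute constant $\sigma_0$ such that
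$$\tfrac25(1+\sigma)e^{-\sigma}\le\Gamma_d(\sigma)\le e^{-\sigma+13\sigma^{1/3}}\qquad\text{for all }d\ge1,\ \sigma\ge\sigma_0.$$
In particular, $\log\Gamma_d(\sigma)\sim-\sigma$ as $\sigma\to\infty$, uniformly in the dimension.
\end{exa}

\section{Rough domains, lattice domains and two-sided estimates}\label{sec-rough}

We now perturb the domain. This is an infinite perturbation of the potential, so Theorem \ref{th-pot} does not apply. Worse, the path of Lemma \ref{lem-coupling} may leave the domain. We will first move its two endpoints into a smaller convex set, at a small cost in energy and with a small change in the mean of $g$.

Throughout this section, $K\subset\R^d$ is a convex open set of diameter $D$, and $V:K\to[0,\infty)$ is convex. We put $V=+\infty$ outside $K$. The letters $c,C,c_0,C_1,\dots$ denote positive constants that depend only on $d$.

\subsection{Moving away from the boundary}

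Fix $h>0$ and define
$$V^-(x)=\inf_{|z|\le h}V(x+z),\qquad V^+(x)=\sup_{|z|\le h}V(x+z).$$
Both functions are convex. They are finite exactly on the convex open sets
$$K_{\rm out}=K+\overline B(0,h),\qquad K_{\rm in}=\{x:\overline B(x,h)\subset K\},$$
respectively. Write $q^\pm(v)=\int|\nabla v|^2+V^\pm v^2$.

\begin{lem}\label{lem-push}
Let $\Lambda>0$ and assume that $\varepsilon:=16dh\sqrt\Lambda\le1/2$. Let $u\in H^1_c(K_{\rm out})$ be a unit function with $q^-(u)\le\Lambda$. There is a linear map $\mathcal T:H^1_c(K_{\rm out})\to H^1_c(K_{\rm in})$ that preserves the $L^2$ norm and has the following properties.
\begin{enumerate}
\item[(a)] If $v$ is a unit function with $q^-(v)\le\Lambda$, then $q^+(\mathcal Tv)\le q^-(v)+8\varepsilon\Lambda$.
\item[(b)] If the support of $u$ has diameter at most $\ell$, then $\|\mathcal Tu-u\|\le2\varepsilon\ell\sqrt\Lambda$.
\end{enumerate}
\end{lem}

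\begin{proof}
Let $S$ be the intersection of $\{V^-<2\Lambda\}$ with the convex hull of the support of $u$. This set is convex, and $\int_Su^2\ge1/2$ by Markov's inequality. For each unit vector $e$ and almost every $t$,
$$\int_{\{x\cdot e=t\}}u^2\le\|u\|\,\|\partial_eu\|\le\sqrt\Lambda.$$
So $S$ has width at least $1/(2\sqrt\Lambda)$ in every direction. By John's theorem, $\overline S$ contains an ellipsoid and is contained in its $d$-fold dilate. Hence $S$ contains an open ball $B(o,r)$ with $r=1/(4d\sqrt\Lambda)$. Note that $\varepsilon=4h/r$, so that $h\le r/8$.

We claim that $V<2\Lambda$ on $B(o,r-h)$. Let $y$ lie outside the convex open set $\{V<2\Lambda\}$. There is a unit vector $e$ such that $x\cdot e<y\cdot e$ for all $x$ in that set. Then $V^-(y+he)\ge2\Lambda$, so $y+he\notin B(o,r)$ and $|y-o|\ge r-h$. This proves the claim.

Put $Tx=(1-\varepsilon)x+\varepsilon o$. For $|z|,|z'|\le h$ we have
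$$Tx+z=(1-\varepsilon)(x+z')+\varepsilon y,\qquad y=o+\frac{z-(1-\varepsilon)z'}{\varepsilon},$$
and $|y-o|\le2h/\varepsilon=r/2<r-h$. Use the convexity of $V$, and then take the infimum over $z'$ and the supremum over $z$. Since $V\ge0$, this gives
$$V^+(Tx)\le V^-(x)+2\varepsilon\Lambda.$$
In particular, $T$ maps $K_{\rm out}$ into $K_{\rm in}$. Define $\mathcal Tv=(1-\varepsilon)^{-d/2}v\circ T^{-1}$. This map preserves the $L^2$ norm and multiplies $\int|\nabla v|^2$ by $(1-\varepsilon)^{-2}\le1+6\varepsilon$. Part (a) follows.

For (b), take $o$ as the origin and set $u^t(x)=e^{td/2}u(e^tx)$. Then $\mathcal Tu=u^t$ for $t=-\log(1-\varepsilon)\le2\varepsilon$. We have $\langle x\cdot\nabla u,u\rangle=-d/2$, and $|x|\le\ell$ on the support of $u$ because $o\in S$. Therefore
$$\|\partial_tu^t\|^2=\|\tfrac d2u+x\cdot\nabla u\|^2=\|x\cdot\nabla u\|^2-\tfrac{d^2}4\le\ell^2\Lambda.$$
Integrating $\|\partial_tu^t\|$ in $t$ gives (b).
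\end{proof}

\begin{cor}\label{cor-AC}
Suppose that $q^+(v)\ge\lambda\|v\|^2$ on $H^1_c(K_{\rm in})$, and that $q^-(v)\le\Lambda\|v\|^2$ on a two-dimensional subspace of $H^1_c(K_{\rm out})$. If $32dh\sqrt\Lambda\le1$, then
$$\Lambda-\lambda\ge3\pi^2/D^2-128dh\Lambda^{3/2}.$$
\end{cor}

\begin{proof}
Apply Lemma \ref{lem-push} to a unit function $u$ in the subspace. By (a) and the min-max principle, the second eigenvalue of $-\Delta+V^+$ on $K_{\rm in}$ is at most $\Lambda+8\varepsilon\Lambda$. The first is at least $\lambda$. Now use Theorem \ref{th-AC}.
\end{proof}

The next statement replaces Lemma \ref{lem-osc}. Its proof begins by averaging over the translates of a cutoff function, as in Lieb \cite{Lieb}, in order to make part (b) of Lemma \ref{lem-push} effective.

\begin{prop}\label{prop-rough}
There are constants $c_0,C$ with the following property. Let $\lambda,L>0$ and $0<\delta\le2\lambda$, and assume $h^2\lambda\le c_0$. Let $G:\R^d\to[-1,1]$ be Borel and locally Lipschitz on $K_{\rm in}$, and let $u_0,u_1\in H^1_c(K_{\rm out})$ be unit functions. Suppose that
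\begin{enumerate}
\item[(i)] $L^2\int|\nabla G|^2v^2\le q^+(v)-(\lambda-\delta)\|v\|^2$ for all $v\in H^1_c(K_{\rm in})$;
\item[(ii)] $q^-(u_0)\le\lambda+\delta$ and $q^-(u_1)\le\lambda+\delta$;
\item[(iii)] $\int(1-G)u_0^2\le1/30$ and $\int(1+G)u_1^2\le1/30$.
\end{enumerate}
Then $L\le CD\sqrt{\delta+h\lambda^{3/2}}$.
\end{prop}

\begin{proof}
Put $\kappa=h\lambda^{3/2}$ and $\Lambda=12\lambda$. If $c_0$ is small, Lemma \ref{lem-push} is available for this $\Lambda$, and $8\varepsilon\Lambda=C_1\kappa$. Every unit function $u\in H^1_c(K_{\rm out})$ satisfies
\begin{equation}\label{floor}
q^-(u)\ge\lambda-\delta-C_1\kappa.
\end{equation}
This is clear if $q^-(u)>\Lambda$. Otherwise it follows from Lemma \ref{lem-push}(a), because $q^+(\mathcal Tu)\ge\lambda-\delta$ by (i).

Let $\ell=\kappa^{-1/2}$. Choose a unit function $\chi\in C_c^\infty(B(0,\ell/2))$ with $\int|\nabla\chi|^2\le C_2\kappa$, and write $\chi_a=\chi(\cdot-a)$. Since $\int\chi\nabla\chi=0$,
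$$\int\|\chi_au_0\|^2\,da=1,\qquad\int q^-(\chi_au_0)\,da=q^-(u_0)+\int|\nabla\chi|^2.$$
Pick $a$ at random with density $\|\chi_au_0\|^2$, and put $u=\chi_au_0/\|\chi_au_0\|$. By \eqref{floor}, the two random variables
$$q^-(u)-(\lambda-\delta-C_1\kappa)\qquad\text{and}\qquad\int(1-G)u^2$$
are non-negative. By (ii) and (iii), their means are at most $2\delta+(C_1+C_2)\kappa$ and $1/30$. Each exceeds three times the corresponding bound with probability at most $1/3$. So we can fix $a$ for which
$$q^-(u)\le\lambda+5\delta+C_3\kappa,\qquad\int Gu^2\ge\frac9{10}.$$
If $c_0$ is small, then $C_3\kappa\le\lambda$, and hence $q^-(u)\le\Lambda$. Apply Lemma \ref{lem-push} to $u$ and put $v_0=\mathcal Tu\in H^1_c(K_{\rm in})$. Decreasing $c_0$ once more, we get
$$q^+(v_0)\le\lambda+5\delta+C_4\kappa,\qquad\|v_0-u\|\le2\varepsilon\ell\sqrt\Lambda=384d\,(h^2\lambda)^{1/4}\le\frac15.$$
It follows that $\int Gv_0^2\ge\frac9{10}-2\|v_0-u\|\ge\frac12$.

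In the same way, $u_1$ produces a unit function $v_1\in H^1_c(K_{\rm in})$ with the same energy bound and with $\int Gv_1^2\le-\frac12$. Apply Lemma \ref{lem-osc} on $K_{\rm in}$ to the convex potential $V^+$ and the function $g=LG$, with $\lambda-\delta$ in place of $\lambda$. It gives $L\le D\sqrt{6\delta+C_4\kappa}$.
\end{proof}

\subsection{Convex domains with a rough boundary}

In the next theorem, an arbitrary closed set may be removed from the layer of thickness $h$ along the boundary of $K$.

\begin{theo}[Rough domains]\label{th-rough}
There are constants $c,C$ with the following property. Let $\Omega$ be an open subset of $K$ containing every point of $K$ at distance greater than $h$ from $\partial K$. Consider $-\Delta+V$ on $\Omega$, with $V\ge0$ convex on $K$. If $h^2\lambda_1\le c$, then
$$\gamma\ge\frac c{D^2}\exp\bigl(-CD\,h^{1/2}\lambda_1^{3/4}\bigr)\qquad\text{and}\qquad\gamma\ge\frac{3\pi^2}{D^2}-Ch\lambda_1^{3/2}.$$
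\end{theo}

\begin{proof}
Put $m=D^{-2}$. Since $\Omega$ lies in a slab of width $D$ and $V\ge0$, we have $m\le\lambda_1$.

For the first inequality, we may assume $\gamma<10^{-6}m$. Choose $\gamma'\in(\gamma,10^{-6}m)$ and apply Proposition \ref{prop-hardy}. Define
\begin{equation}\label{LG}
L=-\log\bigl(400\sqrt{2\theta}\bigr)>0,\qquad G=\max\{-1,\min\{1,g/L\}\},
\end{equation}
and put $G=0$ where $g$ is not defined. By \eqref{sep} and Markov's inequality, the $f_0^2$-mass of $\{g<L\}$ is at most $e^L\sqrt{2\theta}=1/400$. The same holds for the $f_1^2$-mass of $\{g>-L\}$. Thus
\begin{equation}\label{mass}
\langle1-G,f_0^2\rangle\le\frac1{200},\qquad\langle1+G,f_1^2\rangle\le\frac1{200}.
\end{equation}
We have $K_{\rm in}\subset\Omega\subset K_{\rm out}$ and $V^-\le V\le V^+$. So \eqref{hardy} and \eqref{mass} give the hypotheses of Proposition \ref{prop-rough} with $\lambda=\lambda_1$, $\delta=m$ and $u_i=f_i$. Hence
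$$L\le C\bigl(1+Dh^{1/2}\lambda_1^{3/4}\bigr).$$
Since $\gamma'=m\theta=me^{-2L}/320000$, the first inequality follows as $\gamma'$ decreases to $\gamma$.

For the second inequality, we may assume $\gamma\le3\pi^2m$, so that $\lambda_2\le31\lambda_1$. Extended by zero, the first two eigenfunctions belong to $H^1_c(K_{\rm out})$. Apply Corollary \ref{cor-AC} to their span, with $\lambda=\lambda_1$ and $\Lambda=\lambda_2$.
\end{proof}

Suppose that $V=0$ and that $K$ has inradius $\rho\ge2h$. Then $\Omega$ contains a ball of radius $\rho/2$, so $\lambda_1\le C\rho^{-2}$. After a change of constants, the theorem gives
\begin{equation}\label{rough0}
\gamma\ge\frac c{D^2}\exp\left(-CD\sqrt{h/\rho^3}\right)\qquad\text{whenever }h\le c\rho.
\end{equation}

\subsection{Lattice points of a convex set}

Now let $U=K\cap\Z^d$, with the potential $V|_U$, and take $h=\sqrt d$. We pass between $\Z^d$ and $\R^d$ by interpolation and by averaging. These are classical devices in the theory of finite differences; see P\'olya \cite{Polya} and Weinberger \cite{Wein}.

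For a function $f$ on $\Z^d$, its multilinear interpolation is
$$\bar f(y)=\sum_{x\in\Z^d}f(x)\zeta(y-x),\qquad\zeta(y)=\prod_{j=1}^d(1-|y_j|)_+.$$
Note that $\sum_x\zeta(y-x)=1$ and $\int\zeta=1$. For a function $v$ on $\R^d$ and $\tau\in Q:=(-1,1)^d$, we put $v_\tau(x)=v(x+\tau)$ for $x\in\Z^d$.

\begin{lem}\label{lem-transfer}
If $f\in\ell^2(U)$, then $\bar f\in H^1_c(K_{\rm out})$, $q^-(\bar f)\le q(f)$, and
\begin{equation}\label{var}
\sum_{x\in\Z^d}\int\zeta(y-x)\bigl(\bar f(y)-f(x)\bigr)^2dy=\|f\|^2-\|\bar f\|^2\le\frac16\mathcal E(f).
\end{equation}
If $v\in C_c^\infty(K_{\rm in})$, then each $v_\tau$ is supported in $U$, and
\begin{equation}\label{sample}
2^{-d}\int_Q\|v_\tau\|^2d\tau=\|v\|^2,\qquad2^{-d}\int_Qq(v_\tau)\,d\tau\le q^+(v).
\end{equation}
\end{lem}

\begin{proof}
The function $\bar f$ is Lipschitz and supported in $U+\overline Q\subset K_{\rm out}$. For almost every $y$, the derivative $\partial_j\bar f(y)$ is an average of the differences $f(x+e_j)-f(x)$, and the weight of each difference has integral one in $y$. Jensen's inequality gives $\int|\nabla\bar f|^2\le\mathcal E(f)$. Similarly, $\bar f(y)^2\le\sum_xf(x)^2\zeta(y-x)$, and $V^-(y)\le V(x)$ whenever $\zeta(y-x)>0$. This proves $q^-(\bar f)\le q(f)$.

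The equality in \eqref{var} follows by expanding the square. For the inequality, observe that the form $f\mapsto\|\bar f\|^2$ has Fourier multiplier
$$\prod_{j=1}^d\left(1-\frac{2-2\cos\xi_j}6\right)\ge1-\frac16\sum_{j=1}^d(2-2\cos\xi_j).$$

If $x+\tau\in K_{\rm in}$, then $x\in K$ and $V(x)\le V^+(x+\tau)$. The sets $x+Q$, $x\in\Z^d$, cover almost every point exactly $2^d$ times. Together with $\|v(\cdot+e_j)-v\|\le\|\partial_jv\|$, this gives \eqref{sample}.
\end{proof}

\begin{theo}[The fundamental gap on the lattice]\label{th-lat}
There are constants $c,C$ with the following property. Let $K\subset\R^d$ be a convex open set of diameter $D$, and let $V\ge0$ be convex on $K$. Consider the discrete operator $H$ on $U=K\cap\Z^d$. If $\lambda_1\le c$, then
$$\gamma\ge\frac c{D^2}\exp\bigl(-CD\lambda_1^{3/4}\bigr)\qquad\text{and}\qquad\gamma\ge\frac{3\pi^2}{D^2}-C\lambda_1^{3/2}.$$
In particular, if $V=0$ and $K$ has inradius $\rho\ge\rho_0(d)$, then \eqref{intro2} holds.
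\end{theo}

\begin{proof}
Write $\lambda=\lambda_1$ and $m=D^{-2}$, and assume $\lambda\le1/100$. Each line parallel to $e_1$ meets $U$ in at most $D+1$ consecutive points. Hence $\lambda\ge2-2\cos(\pi/(D+2))\ge4/(D+2)^2$. This forces $D\ge2$, and then $m\le\lambda$.

For the first inequality, we may assume $\gamma<10^{-6}m$. Choose $\gamma'\in(\gamma,10^{-6}m)$ and apply Proposition \ref{prop-hardy} in the discrete setting. Define $L$ and $G$ by \eqref{LG}, with $G=0$ on $\Z^d\setminus U$. As before, \eqref{mass} holds. We check the hypotheses of Proposition \ref{prop-rough} for the function $\bar G$, with
$$u_i=\bar f_i/\|\bar f_i\|,\qquad\delta=m+\lambda^2\le2\lambda,$$
and with $2^{-d/2}L$ in place of $L$.

\emph{Hypothesis (i).} Let $y\in K_{\rm in}$ have no integer coordinate. The corners of the unit cell containing $y$ are the points $x\in\Z^d$ with $y-x\in Q$, and they all belong to $U$. Now $|\nabla\bar G(y)|^2$ is at most the sum of $(G(x)-G(x'))^2$ over the edges $\{x,x'\}$ of this cell. Also $L|G(x)-G(x')|\le|g(x)-g(x')|$ on these edges. By \eqref{edge},
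$$L^2|\nabla\bar G(y)|^2\le\sum_{x\in U}\omega(x)\mathbf 1_Q(y-x).$$
For $v\in C_c^\infty(K_{\rm in})$, inequalities \eqref{hardy} and \eqref{sample} therefore give
$$2^{-d}L^2\int|\nabla\bar G|^2v^2\le2^{-d}\int_Q\langle\omega,v_\tau^2\rangle\,d\tau\le q^+(v)-(\lambda-m)\|v\|^2.$$
This extends to $H^1_c(K_{\rm in})$ by mollification.

\emph{Hypothesis (ii).} We have $\mathcal E(f_i)\le q(f_i)\le\lambda+m\le2\lambda$. By Lemma \ref{lem-transfer}, $\|\bar f_i\|^2\ge1-\lambda/3$ and
$$q^-(u_i)\le\frac{\lambda+m}{1-\lambda/3}\le\lambda+m+\lambda^2.$$

\emph{Hypothesis (iii).} Use $\bar f_0(y)^2\le2f_0(x)^2+2(\bar f_0(y)-f_0(x))^2$ and $0\le1-G\le2$. By \eqref{mass} and \eqref{var},
\begin{align*}
\int(1-\bar G)\bar f_0^{\,2}&=\sum_{x\in\Z^d}(1-G(x))\int\zeta(y-x)\bar f_0(y)^2\,dy\\
&\le2\langle1-G,f_0^2\rangle+\frac46\mathcal E(f_0)\le\frac1{100}+\frac{4\lambda}3.
\end{align*}
After division by $\|\bar f_0\|^2\ge1-\lambda/3$, this is less than $1/30$. The bound for $u_1$ is symmetric.

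If $c$ is small enough, Proposition \ref{prop-rough} now gives $L\le C(1+D\lambda^{3/4})$. Since $\gamma'=me^{-2L}/320000$, the first inequality follows.

For the second inequality, we may assume $\gamma\le3\pi^2m$, so that $\lambda_2\le31\lambda$. By \eqref{sample} and mollification, $q^+(v)\ge\lambda\|v\|^2$ on $H^1_c(K_{\rm in})$. If $f$ is in the span of the first two eigenfunctions, Lemma \ref{lem-transfer} gives $q^-(\bar f)\le\Lambda\|\bar f\|^2$ with
$$\Lambda=\frac{\lambda_2}{1-\lambda_2/6}\le\lambda_2+\lambda_2^2.$$
The inequality follows from Corollary \ref{cor-AC}.

Finally, a convex set of inradius $\rho$ contains an open cube of side $2\rho/\sqrt d$ with edges parallel to the axes. When $V=0$ and $\rho$ is large, comparison with the lattice points of this cube gives $\lambda_1\le C\rho^{-2}$. This proves the last assertion.
\end{proof}

\begin{rem}
Some smallness condition is needed. A thin convex set may contain exactly two lattice points that are not neighbors, and then $\gamma=0$ for $V=0$.

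Under the hypotheses of the theorem, $U$ may still be disconnected. But $\gamma>0$, so the ground state $\phi$ lives on a single component. On that component, the Doob transform of the killed walk jumps from $x$ to a neighbor $y$ at rate $\phi(y)/\phi(x)$. By Lemma \ref{lem-gs}, its spectral gap is at least $\gamma$. For $V=0$, the walk conditioned to stay in $K$ forever thus has relaxation time at most $CD^2\exp(CD\rho^{-3/2})$.
\end{rem}

\subsection{Examples}

In both examples below, a slight narrowing in the middle of a long thin domain acts as a barrier. A similar mechanism closes the gap of convex domains in hyperbolic space \cite{BCN}.

\begin{exa}[The tilted parallelogram]\label{exa-par}
Let $w,p\ge1$ be integers, put $n=4p$, and let
$$K=\left\{(t,y):|t|<3n,\ \ \frac{t+n}{10n}<y<w+1+\frac{t-n}{10n}\right\}.$$
Figure \ref{fig} shows the case $n=4$, $w=3$. The column of $U=K\cap\Z^2$ above $t$ is $\{0,\dots,w\}$ for $t<-n$, is $\{1,\dots,w\}$ for $|t|\le n$, and is $\{1,\dots,w+1\}$ for $t>n$. Take $V=0$. The set $U$ is connected, so its ground state $\phi>0$ is invariant under the symmetry $(t,y)\mapsto(-t,w+1-y)$.

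Let $\nu_j=2-2\cos(\pi/(j+1))$ be the lowest eigenvalue of a column of $j$ points. The rectangle $\{t>n\}$ shows that $\lambda_1\le\nu_{w+1}+\pi^2/(2n)^2$. Since $\nu_w-\nu_{w+1}\ge cw^{-3}$, for $n\ge Cw^{3/2}$ we can write
$$2+\nu_w-\lambda_1=2\cosh k\qquad\text{with }k\ge c'w^{-3/2}.$$
Let $N(t)$ be the $\ell^2$ norm of $\phi$ on column $t$. Multiply the eigenvalue equation by $\phi$, sum over that column, and use Cauchy--Schwarz. We get
$$N(t+1)+N(t-1)\ge2\cosh k\;N(t)\qquad\text{for }|t|\le n.$$
So the Wronskian $W(t)=N(t+1)\cosh kt-N(t)\cosh k(t+1)$ satisfies $W(t)\ge W(t-1)$ in this range. Since $N$ is even, $W(0)=-W(-1)$, and hence $W(0)\ge0$. It follows that $N(t)/\cosh kt$ is non-decreasing for $0\le t\le n$. In particular, $N$ is non-decreasing there, and $N(3p)\ge\frac12e^{kp}N(2p)$.

Apply \eqref{test} with the odd function $F(t,y)=\max\{-1,\min\{1,t/(2p)\}\}$. The numerator is at most $N(2p)^2/p$ and the denominator is at least $2pN(3p)^2$. Therefore
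\begin{equation}\label{upper}
\gamma\le2p^{-2}e^{-2kp}.
\end{equation}

In dimension $d>2$, multiply $K$ by $(0,w+1)^{d-2}$. This does not increase the gap. Given $\rho\ge1$ and $D\ge C\rho^{3/2}$, choose $w=\lceil2\rho\rceil$ and $p=\lfloor D/48\rfloor$. We obtain, in every dimension $d\ge2$, a convex set with inradius at least $\rho$ and diameter at most $D$ for which
$$\gamma\le\frac C{D^2}\exp\left(-\frac{cD}{\rho^{3/2}}\right).$$
This matches \eqref{intro2}. For these sets, $D^2\gamma\to0$ as soon as $D/\rho^{3/2}\to\infty$.
\end{exa}

\begin{exa}[The notched rectangle]
Let $0<h\le w$ and $n=4p>0$. Take $V=0$ and
$$K=(-3n,3n)\times(0,w+h),\qquad\Omega=K\setminus\bigl([-n,n]\times[w,w+h]\bigr).$$
Then $\lambda_1\le\pi^2/(w+h)^2+\pi^2/(2n)^2$. So $k^2:=\pi^2/w^2-\lambda_1\ge ch/w^3$ when $n\ge C\sqrt{w^3/h}$. Let $N(t)$ be the $L^2$ norm of the ground state on the vertical section above $t$. It is even, and it is smooth and positive for $|t|<n$. There,
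$$NN''+(N')^2=\int\bigl((\partial_t\phi)^2+\phi\,\partial_t^2\phi\bigr)\,dy\ge(N')^2+k^2N^2.$$
Thus $N''\ge k^2N$, and $N(t)/\cosh kt$ is non-decreasing on $[0,n)$. The test function of Example \ref{exa-par} gives \eqref{upper} again. Multiplying by $(0,w)^{d-2}$ if $d>2$, we see that \eqref{rough0} is sharp up to the values of its constants in every dimension $d\ge2$.
\end{exa}

\subsection{Concluding remarks}

The three theorems have the same form. A departure from convexity creates a barrier of a certain height. This height is $M$ for a bounded perturbation of the potential, of order $h\lambda_1^{3/2}$ for a rough boundary, and of order $\lambda_1^{3/2}$ on the lattice. The gap is never much smaller than the amplitude for tunnelling through such a barrier over the distance $D$. The proofs need no pointwise estimate of the ground state, which is why they are uniform over thin domains.

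Two finer questions are not settled here. We have shown that $\sigma+\log\Gamma_d(\sigma)$ lies between $\log\sigma-1$ and $13\sigma^{1/3}$ for large $\sigma$, but we do not know whether $\Gamma_d(\sigma)=\Gamma_1(\sigma)$ for all $d$. Also, the constants in the exponents of Theorems \ref{th-rough} and \ref{th-lat} depend on the dimension, and we have not determined their best values.

\end{document}
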